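\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp dimension of harmonic measure]{Arbitrary domains in higher-dimensional Sierpinski gaskets: the sharp dimension of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible dimension of harmonic measure in the $d$-dimensional Sierpinski gasket, for every $d\geq3$. It is $\alpha=\log d/\log2$, the dimension of a face. Thus the analogue of the Jones--Wolff theorem, which is false in $\mathbb R^d$ for $d\geq 3$, is true on these fractals. For every open set, harmonic measure is carried by countably many faces of cells together with an $\mathcal H^\alpha$-null set, and it satisfies a sharp moment bound with a constant independent of the set. The same conclusions hold for measurable conductivities whose contrast is at most a number $\Lambda_d>1$, where $\Lambda_d\to\infty$ as $d\to\infty$. In each dimension they fail for large contrast.
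\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec1}

Let $\Omega$ be a bounded domain in $\mathbb R^d$. The solution of the Dirichlet problem with continuous boundary data $f$ is given at a point $x_0\in\Omega$ by
\[
u(x_0)=\int_{\partial\Omega}f\,d\omega,
\]
where the {\it harmonic measure} $\omega$ is the hitting probability of Brownian motion started at $x_0$. For smooth $\Omega$ it has dimension $d-1$. A basic question, going back to \O ksendal \cite{O}, is whether a rough boundary can raise this dimension. In the plane it cannot, by the theorems of Makarov \cite{Mak} and Jones--Wolff \cite{JW}, and $\omega$ even lives on a set of $\sigma$-finite length \cite{W1}. For $d\geq3$ the dimension stays away from $d$ \cite{Bo}, but it can exceed $d-1$ \cite{W2,LVV}. Its supremum is not known for any $d\geq3$. For the best bounds, see Badger--Jain \cite{BJ} and the work of Colbrook and Sadeghi discussed there. For operators with measurable coefficients, the bound $d-1$ fails already in the plane \cite{Sw}.

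On a post-critically finite (p.c.f.) self-similar set, the Dirichlet problem is posed by means of a resistance form \cite{K,S}. Hitting probabilities have been computed for several particular domains in Sierpinski gaskets \cite{OS,GKQS,LS,CQ,KT}. Gu and Qiu \cite{GQ} gave a general treatment of domains satisfying their boundary graph-directed condition, for which $\omega$ is generated by products of finitely many flux transfer matrices. On uniform domains in more general spaces there are two-sided estimates of $\omega$ and criteria for doubling \cite{KM,CC}. All these results assume some structure of the boundary. For arbitrary sets, Benjamini and Shamov \cite{BS} observed that Bourgain's argument gives some drop of dimension on fractals. They also asked, for the planar gasket graphs, whether the bottom side has the hitting distribution of largest entropy.

\medskip

In this paper we solve the extremal problem for arbitrary open subsets of the $d$-dimensional Sierpinski gasket $K$, for every $d\geq3$. The set $K$ has dimension $\log(d+1)/\log2$, and each of its faces has dimension
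\[
\alpha=\frac{\log d}{\log2}.
\]
We allow a Borel conductivity $\sigma$ with $1\leq\sigma\leq\Lambda$; Brownian motion is the case $\sigma=1$. We find numbers $\Lambda_d>1$, with $\Lambda_d\to\infty$, such that the following two statements hold for $\Lambda=\Lambda_d$, for {\it every} open set $\Omega\subsetneq K$ and every starting point.

First, for $\theta<1$ close to $1$, the cells $K_w$ of level $n$ satisfy
\begin{equation}\label{intro}
\sum_{|w|=n}\omega(K_w)^\theta\leq C\,d^{(1-\theta)n},
\end{equation}
with $C$ depending only on $d$ (see Theorem \ref{th1}). The complement of a face attains this bound up to the constant.

Second, $\omega$ is carried by countably many faces of cells together with a set of zero $\alpha$-dimensional Hausdorff measure $\mathcal H^\alpha$ (see Theorem \ref{th2}). So $\omega$ has dimension at most $\alpha$ and lives on a set of $\sigma$-finite $\mathcal H^\alpha$-measure, as in \cite{JW,W1}. Moreover, any part of $\omega$ that is absolutely continuous with respect to $\mathcal H^\alpha$ lies on faces. This is a counterpart of the rectifiability theorem of \cite{AHM}.

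Some restriction on $\Lambda$ is necessary: for each $d$ and all large $\Lambda$ there are $\sigma$ and $\Omega$ for which $\omega$ has dimension larger than $\alpha$ (see Theorem \ref{th3}). Hence the maximal dimension, as a function of the contrast, equals $\alpha$ up to a finite critical contrast and exceeds $\alpha$ beyond it. The critical contrast is greater than $1$ and tends to infinity with $d$. Our proof of the upper bounds needs $d\geq3$, and we do not claim them for the planar gasket.

\medskip

The proof rests on the following picture. A cell has $d+1$ children, and \eqref{intro} says that in effect $\omega$ can use only $d$ of them. If all $d+1$ are used, then either the current enters the cell through several corners, or one child has to pass current on to its siblings. We record this by a potential built from the fluxes through the corners of a cell. By Kirchhoff's law alone, any entropy in excess of $\log d$ raises the potential, and a step using $d$ children cannot lower it. The potential is bounded, because points have positive capacity. The main work is to show that a step using fewer than $d$ children loses more in entropy than it can recover in potential. The use of entropy in this subject goes back to Carleson \cite{Ca}, and the potential is a Bellman function in the usual sense of harmonic analysis. Conservation of flux is also used, in a different way, in \cite{BJ}.

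\medskip

Section \ref{sec2} contains preliminaries. In Section \ref{sec3} we define the fluxes and the potential. Section \ref{sec4} gives estimates that are uniform in the domain and in the dimension. The one-step entropy inequality is proved in Section \ref{sec5}, and Theorems \ref{th1} and \ref{th2} in Section \ref{sec6}. Section \ref{sec7} presents the examples showing sharpness.

We write $a^\pm=\max\{\pm a,0\}$. The letters $c,C$ denote positive constants that may change from line to line.

\section{\bf Preliminaries}\label{sec2}

Let $d\geq3$, $N=d+1$ and $\Sigma=\{1,\ldots,N\}$. Let $V_0=\{p_1,\ldots,p_N\}$ be the vertex set of a regular simplex of side $1$ in $\mathbb R^d$. The gasket $K$ is the attractor of the maps $F_i(x)=(x+p_i)/2$. For a word $w=w_1\cdots w_n$ we write $|w|=n$, $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$ and $K_w=F_w(K)$. The points of $F_w(V_0)$ are the {\it corners} of the cell $K_w$. Put
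\[
p_{ik}=F_i(p_k)=F_k(p_i),\qquad V_1=\{p_{ik}:i,k\in\Sigma\},
\]
so that $K_i\cap K_k=\{p_{ik}\}$ for $i\neq k$. Under the coding map $\pi:\Sigma^\infty\to K$ each point has at most two addresses. The {\it faces} of $K$ are the sets $L_l=\pi((\Sigma\setminus\{l\})^\infty)$. They satisfy $0<\mathcal H^\alpha(L_l)<\infty$.

Let $(\E,\F)$ be the standard resistance form on $K$, with renormalizing factor $r=N/(N+2)$; see \cite{K}. Its trace on $V_0$ is the complete graph with unit conductances, so the resistance between two points of $V_0$ is $2/N$. Let $\Gamma(f)$ be the energy measure of $f\in\F$. It has total mass $\E[f]$ and no atoms.

Denote by $\cS_\Lambda$ the set of Borel functions $\sigma:K\to[1,\Lambda]$. For $\sigma\in\cS_\Lambda$, the formula $\E_\sigma[f]=\int\sigma\,d\Gamma(f)$ defines a strongly local resistance form with domain $\F$. With $\sigma_w=\sigma\circ F_w\in\cS_\Lambda$, we have
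\begin{equation}\label{ss}
\E_\sigma[f]=r^{-1}\sum_{i}\E_{\sigma_i}[f\circ F_i].
\end{equation}
Let $h_k$ be the function that is $\E_\sigma$-harmonic in $K\setminus V_0$ with $h_k(p_l)=\delta_{kl}$. The trace of $\E_\sigma$ on $V_0$ has conductances $c_{kl}(\sigma)=-\E_\sigma(h_k,h_l)\geq0$ for $k\neq l$; we set $c_{kk}=0$. Then
\begin{equation}\label{row}
d\leq\sum_lc_{kl}(\sigma)=\E_\sigma[h_k]\leq\Lambda d.
\end{equation}
Suppose $\sigma'\in\cS_\Lambda$ and $\sigma'\leq\sigma\leq(1+\delta)\sigma'$. The difference of the two traces is a positive semidefinite matrix with diagonal entries at most $\delta\Lambda d$. Hence
\begin{equation}\label{pert}
|c_{kl}(\sigma)-c_{kl}(\sigma')|\leq\delta\Lambda d.
\end{equation}

For a nonempty closed set $A$, the Green function $G_A(x,\cdot)\in\F$ vanishes on $A$ and satisfies $\E_\sigma(G_A(x,\cdot),\varphi)=\varphi(x)$ for all $\varphi\in\F$ vanishing on $A$. It is symmetric, $0\leq G_A(x,y)\leq G_A(x,x)$, and $G_A(x,x)$ is the resistance between $x$ and $A$; see \cite[Section 4]{Kig12}.

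Let $\Omega\subsetneq K$ be open and $x_0\in\Omega$. The {\it harmonic measure} $\omega$ is the probability measure on $\partial\Omega$ for which $\int\varphi\,d\omega$ is the value at $x_0$ of the $\E_\sigma$-harmonic extension of $\varphi|_{K\setminus\Omega}$. It is the exit distribution of the diffusion associated with $\E_\sigma$. Put $g=G_{K\setminus\Omega}(x_0,\cdot)$. Subtracting from $\varphi$ its harmonic extension, we get
\begin{equation}\label{green}
\E_\sigma(g,\varphi)=\varphi(x_0)-\int\varphi\,d\omega,\qquad\varphi\in\F.
\end{equation}

\begin{lemma}\label{diam}
For $f\in\F$ and $x,y\in K$, we have $|f(x)-f(y)|^2\leq4\E[f]/N$.
\end{lemma}

\begin{proof}
Let $f_w$ be the mean of $f$ over the corners of $K_w$. Then $f_i-f_\emptyset=N^{-1}\sum_{k\neq i}(f(p_{ik})-f(p_k))$. Since $p_{ik}$ and $p_k$ are corners of $K_k$, we have $|f(p_{ik})-f(p_k)|^2\leq(2r/N)\Gamma(f)(K_k)$. By the Cauchy--Schwarz inequality and scaling,
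\[
|f_{wi}-f_w|^2\leq2N^{-2}r^{|w|+1}\,\Gamma(f)(K_w\setminus K_{wi}).
\]
Along an address of $x$ the sets on the right are disjoint, and $\sum_{n\geq1}r^n=N/2$. Another use of Cauchy--Schwarz gives $|f(x)-f_\emptyset|^2\leq\E[f]/N$.
\end{proof}

\section{\bf Fluxes through cells}\label{sec3}

Fix $\sigma$, $\Omega$ and $x_0$. We lift $\omega$ to a measure $\mu$ on $\Sigma^\infty$ by sending each point to its lexicographically least address, and write $\mu(w)$ for the mass of the cylinder of $w$. Define measures on $K$ by $\omega_w(B)=\mu\{w\xi:\pi(\xi)\in B\}$. Then $\omega_w=\sum_i(F_i)_*\omega_{wi}$.

Suppose $x_0\notin K_w$, and put $g_w=r^{-|w|}g\circ F_w$. By \eqref{green}, the left side of
\begin{equation}\label{flux}
\E_{\sigma_w}(g_w,\varphi)+\int\varphi\,d\omega_w=\sum_kj_k(w)\varphi(p_k),\qquad\varphi\in\F,
\end{equation}
vanishes when $\varphi|_{V_0}=0$. So \eqref{flux} defines numbers $j_k(w)$, the {\it fluxes} into $K_w$ through its corners.

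We call $w$ {\it charged} if $x_0\notin K_w$ and $\mu(w)>0$. The {\it data} of a charged word $w$ are the numbers
\[
t_i=\frac{\mu(wi)}{\mu(w)},\quad u_i=\frac{g_w(p_i)}{\mu(w)},\quad x_{ik}=\frac{g_{wi}(p_k)}{\mu(w)},\quad j_i=\frac{j_i(w)}{\mu(w)},\quad j_{ik}=\frac{j_k(wi)}{\mu(w)}.
\]
By \eqref{ss}, the left side of \eqref{flux} is additive over the children of $w$. This and the choice $\varphi=1$ give
\begin{equation}\label{kir}
\begin{gathered}
x_{ik}=x_{ki}\geq0,\qquad x_{ii}=u_i/r,\qquad j_{ii}=j_i,\qquad j_{ik}=-j_{ki}\quad(i\neq k),\\
\sum_kj_{ik}=t_i,\qquad\sum_it_i=\sum_ij_i=1.
\end{gathered}
\end{equation}
Testing \eqref{flux} for $wi$ with harmonic functions gives, with $c^i_{kl}=c_{kl}(\sigma_{wi})$,
\begin{equation}\label{ohm}
j_{ik}=\sum_lc^i_{kl}(x_{ik}-x_{il})+b_{ik},\qquad b_{ik}\geq0,\qquad\sum_kb_{ik}=t_i.
\end{equation}

We write $I=\{i:t_i>0\}$, $q=\#I$, $U=\sum_iu_i$ and $X_i=\sum_kx_{ik}$. The largest inflow, the total outflow and the {\it flux potential} of the cell and of its children are
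\begin{align*}
J&=\max_kj_k,&T&=\sum_kj_k^-,&P&=J+T-1,\\
J_i&=\max_kj_{ik},&T_i&=\sum_kj_{ik}^-,&P_i&=J_i+T_i-t_i.
\end{align*}
Note that $J_i\geq t_i/N\geq0$. The {\it entropy deficit} is
\[
D=\sum_it_i\log(d\,t_i).
\]
Put $\eps_0=\log\frac d{d-1}$. By Jensen's inequality,
\begin{equation}\label{D1}
D\geq\log(d/q)\geq(d-q)\eps_0\qquad\text{if }q\leq d.
\end{equation}
For any $q$, compare $t$ with the probability vector that has $1/d$ at an index maximizing $t_i$ and $(d-1)/d^2$ elsewhere. Nonnegativity of relative entropy gives the first inequality in
\begin{equation}\label{D2}
D\geq-\eps_0(1-\max_it_i),\qquad D>-\eps_0(1-1/N).
\end{equation}
The second follows, since the first is strict when $t$ is uniform.

The next lemma uses only \eqref{kir}. Like \eqref{D1}, it remains true if $I$ is any set containing $\{i:t_i>0\}$.

\begin{lemma}\label{cons}
(i). If $q=N$, then $\sum_iP_i\geq0$ and $\sum_iP_i-P\geq1-\max_it_i$.

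(ii). If $q=d$, then $\sum_{i\in I}P_i-P\geq\sum_{i\in I}J_i-J\geq0$.

(iii). If $q\leq d$ and $m$ maximizes $j_l$ among $l\notin I$, then
\[
P-\sum_{i\in I}P_i\leq\sum_{l\notin I,\ l\neq m}\big(j_{lm}^++j_l^-\big).
\]
\end{lemma}

\begin{proof}
(i). We have $\sum_iJ_i\geq\sum_ij_{ii}=1$, so $\sum_iP_i\geq\sum_iT_i\geq0$. Let $j_m=J$. Then $T_m\geq j_m^--\sum_{k\neq m}j_{mk}=j_m^-+J-t_m$, and $T_i\geq j_i^-$ for all $i$. Thus $\sum_iP_i\geq T+J-t_m=P+1-t_m$.

(ii) and (iii). Clearly $\sum_IJ_i\geq\max_Ij_i$. Since $t_m=0$, we have $j_m=\sum_{i\neq m}j_{im}$. Together with $J_i\geq j_{im}$, these give
\[
J-\sum_{I}J_i\leq\sum_{l\notin I,\ l\neq m}j_{lm}^+.
\]
Next let $f=\sum_{l\notin I}j_l=\sum_{i\in I,\,l\notin I}j_{il}$. Then $\sum_IT_i\geq\sum_Ij_i^-+f^-$. If $j_m\leq0$, the right side equals $T$, and otherwise $j_m^-=0$. In both cases
\[
T-\sum_IT_i\leq\sum_{l\notin I,\ l\neq m}j_l^-.
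\]
The two displays give (iii). For $q=d$ their right sides vanish, which gives (ii).
\end{proof}

\section{\bf Uniform estimates}\label{sec4}

For $0<\gamma\leq1$, consider the following condition on $(N,\Lambda)$.

\medskip
\noindent($\mathrm H_\gamma$):\quad {\it $\gamma\leq c_{kl}(\sigma)\leq\gamma^{-1}$ for all $\sigma\in\cS_\Lambda$ and all $k\neq l$.}
\medskip

In this section the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\gamma$. In particular they do not depend on $N$.

\begin{lemma}\label{harnack}
Assume $(\mathrm H_\gamma)$. Let $\sigma\in\cS_\Lambda$, let $v\geq0$ be $\E_\sigma$-harmonic in $K\setminus V_0$, and put $U=\sum_kv(p_k)$. Then $v\asymp U/N$ on $V_1\setminus V_0$.
\end{lemma}

\begin{proof}
Consider the random walk of the trace of $\E_\sigma$ on $V_1$. Its transition probabilities between neighbors are $\asymp1/N$. Any two points of $V=V_1\setminus V_0$, equal or not, have a common neighbor in $V$. So the probability $\Pi(x,y)$ of going from $x$ to $y$ in two steps inside $V$ is at least $a/\#V$, for some $a=a(\gamma)>0$. By harmonicity,
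\[
0\leq v(x)-\sum_{y\in V}\Pi(x,y)v(y)\lesssim U/N,\qquad x\in V.
\]
If $\bar v$ is the mean of $v$ on $V$, it follows that
\[
a\bar v\leq v(x)\leq a\bar v+(1-a)\max_Vv+O(U/N).
\]
Hence $\bar v\lesssim v\lesssim\bar v+U/N$ on $V$. Finally, the total flux of $v$ through $V_0$ is zero, that is, $\sum_{i,k}c_{ik}(\sigma_i)(v(p_i)-v(p_{ik}))=0$. This gives $\bar v\asymp U/N$.
\end{proof}

\begin{proposition}\label{ell}
(i). If $\Lambda\leq1+1/(2d)$, then $(\mathrm H_{1/2})$ holds.

(ii). For every $\Lambda\geq1$, condition $(\mathrm H_\gamma)$ holds with $\gamma=1/(3\Lambda^2)$ for all sufficiently large $N$.
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{pert} with $\sigma'=1$.

For (ii), suppose that $(\mathrm H_\gamma)$ holds for $(N,\Lambda')$, where $1\leq\Lambda'\leq\Lambda$. We show that the bounds then improve. Fix $\sigma\in\cS_{\Lambda'}$ and $l\in\Sigma$, and let $A=\{p_{ik}:i\neq k,\ i\neq l,\ k\neq l\}$. By Lemma \ref{harnack}, $h_l\lesssim1/N$ on $V_1\setminus\{p_l\}$. Each point of $A$ has only four neighbors outside $A$, none of which is $p_l$. Hence
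\[
h_l(x)=\sum_{y\in A}\Pi_A(x,y)h_l(y)+O(N^{-2}),\qquad x\in A,
\]
where $\Pi_A$ is the two-step kernel of the walk inside $A$. Its row sums are $1-O(1/N)$, so the formula remains true if we make $\Pi_A$ stochastic by increasing its diagonal. Any two points of $A$ have a common neighbor in $A$, so $\Pi_A(x,y)\gtrsim1/\#A$. Thus $\Pi_A$ contracts oscillations by a fixed factor, and $h_l=v_0+O(N^{-2})$ on $A$ for some number $v_0=O(1/N)$.

Let $\delta_k=\sum_ic_{ki}(\sigma_k)\in[d,\Lambda d]$. For $k\neq l$, computing the flux of $h_l$ at $p_k$ on $V_1$ gives
\[
c_{kl}(\sigma)=r^{-1}\sum_ic_{ki}(\sigma_k)h_l(p_{ki})=r^{-1}\delta_kv_0+O(1/N).
\]
By \eqref{row}, the mean of the left side over $k\neq l$ lies in $[1,\Lambda]$. Therefore
\[
\Lambda^{-1}-O(1/N)\leq c_{kl}(\sigma)\leq\Lambda^2+O(1/N).
\]
If $N$ is large, depending only on $\Lambda$, then $2\gamma\leq c_{kl}(\sigma)\leq1/(2\gamma)$ on $\cS_{\Lambda'}$. Now \eqref{pert}, with $\sigma'=\min\{\sigma,\Lambda'\}$, shows that $(\mathrm H_\gamma)$ holds for $(N,\Lambda'+\gamma/(\Lambda d))$. Starting from $\Lambda'=1$, we reach $\Lambda$ in finitely many steps.
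\end{proof}

\begin{proposition}\label{cap}
Assume $(\mathrm H_\gamma)$. The data of every charged word satisfy $x_{ik}\leq U/r$ and
\[
U\lesssim1/q,\qquad|j_{lm}|+j_l^-\lesssim1/q\quad(l,m\notin I,\ l\neq m).
\]
\end{proposition}

\begin{proof}
Let $u=g_w/\mu(w)$ and $\nu=\omega_w/\mu(w)$. The probability measure $\nu$ is carried by $\{u=0\}$. Let $v$ be the $\E_{\sigma_w}$-harmonic extension of $u|_{V_0}$, and let $G=G_{V_0}$ be the Green function for $\sigma_w$. By \eqref{flux},
\begin{equation}\label{rep}
0\leq v(x)-u(x)=\int G(x,y)\,d\nu(y)\leq G(x,x).
\end{equation}
In particular $u\leq U$, so $x_{ik}\leq U/r$. We first prove that $U\lesssim1$.

{\it Case 1. $u(x)=0$ for some $x\notin V_0$.} Then $x\in K_{i^nl}$ for some $n\geq1$ and $l\neq i$. Lemma \ref{diam}, applied in $K_{i^n}$, gives $G(x,x)\leq4r^n/N$. Hence $v(x)\leq4r^n/N$.

For a lower bound, let $U_m=r^{-m}\sum_kv(F_i^mp_k)$. We claim that $U_m\geq\gamma^2U$. By linearity it suffices to check this when $v$ is one of the functions $h_k$ for $\sigma_w$. It is clear for $k=i$. For $k\neq i$, computing the flux of $h_k$ at $p_i$ at level $m$ gives
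\[
\gamma\leq c_{ik}(\sigma_w)=r^{-m}\sum_{k'}c_{ik'}(\sigma_{wi^m})h_k(F_i^mp_{k'})\leq U_m/\gamma.
\]
This proves the claim. Now apply Lemma \ref{harnack} in $K_{i^{n-1}}$ and in $K_{i^n}$. The first application gives $v\gtrsim r^nU/N$ at $F_{i^nl}(p_l)$, and the second gives the same bound at the other corners of $K_{i^nl}$. By the maximum principle $v(x)\gtrsim r^nU/N$, and so $U\lesssim1$.

{\it Case 2. $u>0$ on $K\setminus V_0$.} Then $\nu$ is carried by $V_0$, and has an atom at some $p_k$. For $z=F_w(p_k)$ we have $g(z)=0$, and $\omega(\{z\})\leq\mu(w)$ because the lift does not split atoms. Define $\varphi=h_k\circ F_w^{-1}$ on $K_w$. If $z\notin V_0$, take a cell of large level $m$ on the other side of $z$, and let $\varphi$ be harmonic there, with value $1$ at $z$ and $0$ at the other corners. Put $\varphi=0$ elsewhere. Since $g\geq0=g(z)$, the small cell contributes a nonpositive amount to $\E_\sigma(g,\varphi)$. So \eqref{green} gives
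\[
\mu(w)\sum_lc_{kl}(\sigma_w)u_l\leq\int\varphi\,d\omega.
\]
The right side tends to $\omega(\{z\})$ as $m\to\infty$. Thus $U\leq1/\gamma$.

\smallskip

Applied to the charged children, the bound just proved gives $X_i\lesssim t_i$ for $i\in I$. Let $y_{ik}=(v-u)(p_{ik})/r\geq0$. The total flux of $v$ through $V_0$ is zero, so by \eqref{ohm},
\[
1=\sum_ij_{ii}=\sum_{i,k}c^i_{ik}y_{ik}+\sum_ib_{ii}\geq\gamma\sum_{i,k}y_{ik}.
\]
By Lemma \ref{harnack}, $X_i+\sum_ky_{ik}\gtrsim U$ for each $i$. Summing over $i\in I$ gives $qU\lesssim1$.

Finally let $l\notin I$. Then $b_{lk}=0$ for all $k$. By \eqref{rep} and Lemma \ref{harnack}, $x_{lk}\lesssim U/N$ for $k\neq l$, and $X_l\lesssim U$. So \eqref{ohm} gives $|j_{lm}|+j_l^-\lesssim U$.
\end{proof}

\section{\bf Entropy estimates}\label{sec5}

For large $N$ the flux potential will be enough. To reach every $N\geq4$ we need a second potential, which is large when the Green function on a cell is large compared with the mass of the cell. Put $\kappa=3-1/N$ and
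\[
Q=2NU-\kappa,\qquad Q_i=2NX_i-\kappa t_i,\qquad M=\sum_{i\in I}\max\{P_i,Q_i\}.
\]

\begin{lemma}\label{alg}
Let $N\geq4$. Consider any real numbers satisfying \eqref{kir} and \eqref{ohm} with $c^i_{kl}=1$ for $k\neq l$, and any set $I\supset\{i:t_i>0\}$ with $q$ elements.

(i). If $q<d$, then $M+D/\eps_0>P$.

(ii). If $q\neq d$, then $M+D/\eps_0>Q$. If $q=d$, then $M>Q$.
\end{lemma}

\begin{proof}
Here \eqref{ohm} reads $j_{ik}=Nx_{ik}-X_i+b_{ik}$. Put
\[
\tau=\frac1{N+2}\sum_{i\neq k}b_{ik},\qquad\tau_i=\frac1{N+2}\sum_{k:\,k\neq i}(b_{ik}+b_{ki}),\qquad W=U-\tau.
\]
Then $0\leq\tau_i\leq\tau\leq1/(N+2)$ and $\sum_i\tau_i=2\tau$. For $i\neq k$, the relation $j_{ik}+j_{ki}=0$ says that $2Nx_{ik}+b_{ik}+b_{ki}=X_i+X_k$. Summing over $k\neq i$ and using $Nx_{ii}=(N+2)u_i$, we get
\[
(N+2)(X_i-2u_i+\tau_i)=\sum_kX_k.
\]
Summing this over $i$ determines the right side, and we obtain
\begin{equation}\label{id}
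\sum_kX_k=(N+2)W,\quad X_i=W+2u_i-\tau_i,\quad j_i=Nu_i-W+\tau_i+b_{ii}.
\end{equation}
We also note that, by \eqref{D1},
\begin{equation}\label{one}
\text{if }q=1,\quad\text{then}\quad D/\eps_0>8/3\ \ (N=4),\qquad D/\eps_0>4\ \ (N\geq5).
\end{equation}
Indeed $3^3>(3/2)^8$, and $\log d/\eps_0\geq(d-1)\log d>4$ for $d\geq4$.

\medskip

(i). For distinct $l,m\notin I$, \eqref{id} gives
\[
j_{lm}=\tfrac12(X_m-X_l)\leq U+\tau_l/2,\qquad j_l^-\leq(W-\tau_l)^+.
\]
Hence by Lemma \ref{cons}(iii),
\begin{equation}\label{route}
P-M\leq(d-q)\big(U+\max\{W,\tau/2\}\big).
\end{equation}
If $U+W<1$, then also $U+\tau/2<1/2+\tau<1$, and (i) follows from \eqref{D1}.

Assume now that $U+W\geq1$, that is, $2W\geq1-\tau$. In particular $W\geq\tau$. By \eqref{id} we have $-j_i\leq W-\tau_i$, and at most $d$ of the $j_i$ are negative. If exactly $d$ are, then $T\leq dW-\tau$, because any $d$ of the $\tau_i$ add up to at least $\tau$. Otherwise $T\leq(d-1)W\leq dW-\tau$. Since $J\leq1+T$, we conclude that
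\[
P\leq2T\leq2dW-2\tau.
\]
Also $X_i\geq W-\tau\geq0$ for every $i$, so $M\geq2Nq(W-\tau)-\kappa$.

If $q\geq2$, then $D/\eps_0\geq1$ and
\[
M+1-P\geq2(N+1)W-(4N-2)\tau+1-\kappa\geq N-1+\frac1N-\frac{5N-1}{N+2}.
\]
This is positive for all $N\geq4$; for $N=4$ it equals $1/12$.

If $q=1$, then
\[
P-M\leq\kappa+2d\tau-2W\leq\kappa-1+(2d+1)\tau<4,
\]
which suffices for $N\geq5$. For $N=4$, the first inequality here gives $P-M\leq15/4-2W$, while \eqref{route} gives $P-M\leq4W+1/3$. Adding twice the former to the latter, we get $P-M\leq47/18<8/3$.

\medskip

(ii). If $q=1$, then $X_i\geq U-2\tau$ gives $Q-M\leq4N/(N+2)$, and we use \eqref{one}.

If $q=N$, then by \eqref{D2} it suffices to show that $M\geq Q+1-1/N=2NU-2$. For $U\leq1/N$ this holds because $M\geq\sum_iP_i\geq0$. For $U>1/N$, \eqref{id} gives $M-Q\geq2N((N+1)U-1)>2$.

It remains to treat $2\leq q\leq d$. Put
\[
S=\sum_{i\in I}X_i,\qquad y=\sum_{i\in I}x_{ii},\qquad z=\sum_{i\in I,\,l\notin I}x_{il},\qquad f=\sum_{l\notin I}j_l=\sum_{i\in I,\,l\notin I}j_{il}.
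\]
Then $y+z\leq S$ and $1-f=\sum_Ij_i\geq Ny-S$. In particular $f\leq1+S$. For $l\notin I$ and $i\in I$ we have $X_l=Nx_{il}+j_{il}$ and $Nx_{ll}=X_l+j_l$. Therefore
\[
(N+2)U=N\sum_{k}x_{kk}=Ny+\frac{Nz+f}q+f.
\]
Multiplying by $q$, and using $y+z\leq S$ and $Ny\leq1-f+S$, we obtain
\begin{equation}\label{star}
q(N+2)U\leq2f+q-1+(N+q-1)S.
\end{equation}
On the other hand, $M\geq\sum_IQ_i$ and $M\geq\sum_IP_i$ give
\begin{equation}\label{Mlow}
2NS\leq M+\kappa,\qquad M\geq\max\Big\{\frac f{N-q},\,1-f\Big\}-1+(f-1)^+.
\end{equation}
For the second inequality we used $J_i\geq j_{il}$, averaged over $l\notin I$, together with $J_i\geq j_i$ and $T_i\geq j_i^-$.

{\it Case 1. $q=d$.} We want $2NU<M+\kappa$. By \eqref{star} and \eqref{Mlow} it suffices that $2(2f+N-2)<(N-1)(M+\kappa)$, that is,
\[
4(f-1)<(N-1)M+N-4+1/N.
\]
If $f\geq1$, this follows from $M\geq2(f-1)$. If $f<1$, let $a=\max\{f-1,-1/2\}\in[-1/2,0)$. Then $f-1\leq a\leq M$, and the inequality follows from $(N-5)a+N-4+1/N>0$.

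{\it Case 2. $2\leq q<d$.} By \eqref{D1} we want $2NU<M+\kappa+d-q$. Using $f\leq1+S$ in \eqref{star}, we see that it suffices that
\begin{equation}\label{last}
2N(q+1)<(q-1)(N+1)(M+\kappa)+q(d-q)(N+2).
\end{equation}
Since $M\geq-1$, we have $(N+1)(M+\kappa)>2N$. Also $q(d-q)\geq N-2$. So \eqref{last} holds whenever $N^2-4\geq4N$, which is the case for $N\geq5$.

For $N=4$ we have $q=2$, and \eqref{last} reads $24<5(M+11/4)+12$. This holds if $M\geq0$. If $M<0$, then $M\geq3f/2-2$ gives $f<4/3$. Using \eqref{star} as it stands, it suffices that $8(2f+1)<7(M+11/4)+12$. The right side is at least $21f/2+69/4$, which exceeds $16f+8$ for $f<4/3$.
\end{proof}

For a function $\psi$ on the charged words, we write
\[
\Delta(w)=\sum_{i\in I}t_i\psi(wi)-\psi(w).
\]

\begin{proposition}\label{step}
There are numbers $\Lambda_d>1$ $(d\geq3)$ with $\Lambda_d\to\infty$, and constants $c,C$ depending only on $d$, with the following property. For all $\sigma\in\cS_{\Lambda_d}$, $\Omega$ and $x_0$, there is a function $\psi$ on the charged words such that $|\psi|\leq C$ and
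\begin{equation}\label{main}
D+\Delta\geq c\quad\text{if }q\neq d,\qquad\quad\Delta\geq c\min\Big\{\sum_{i\in I}J_i-J,\,1\Big\}\geq0\quad\text{if }q=d.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove the conclusion in two situations: for fixed $d$ and $\Lambda$ close to $1$, and for fixed $\Lambda$ and all large $d$. In both, Propositions \ref{ell} and \ref{cap}, together with \eqref{ohm}, bound all the data by a constant depending only on $d$ and $\Lambda$.

For $\eps>\eps_0$, the function $D+\eps(1-\max_it_i)$ is continuous on the probability simplex. It is positive by \eqref{D2}, and because $D=\log d$ when $\max_it_i=1$. So Lemma \ref{cons}(i) gives
\begin{equation}\label{full}
D+\eps\Big(\sum_iP_i-P\Big)\geq c(d,\eps)>0\qquad\text{if }q=N.
\end{equation}

{\it Small contrast.} We claim that there are $\Lambda>1$, $\eps>\eps_0$ and $c>0$ such that all data satisfy
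\begin{gather*}
\eps M+D\geq\eps P+c\quad(q<d),\qquad\eps M+D\geq\eps Q+c\quad(q\neq d),\\
\eps M\geq\eps Q+c\quad(q=d).
\end{gather*}
Otherwise one of these fails along a sequence with $\Lambda\downarrow1$, $\eps\downarrow\eps_0$ and $c\downarrow0$. Along a subsequence, $I$ is constant and the data converge. By \eqref{pert} the conductances tend to $1$, so the limit contradicts Lemma \ref{alg}.

Put $\psi(w)=\eps\max\{P,Q\}$. By homogeneity, $t_i\psi(wi)=\eps\max\{P_i,Q_i\}$ for $i\in I$. Thus $\Delta=\eps(M-\max\{P,Q\})$. Since $M\geq\sum_IP_i$, \eqref{main} follows from the claim, \eqref{full} and Lemma \ref{cons}(ii).

{\it Large dimension.} Put $\psi(w)=\eps P$ with $\eps=2\eps_0\leq2/(d-1)$, so that $\Delta=\eps(\sum_IP_i-P)$. The cases $q=N$ and $q=d$ follow from \eqref{full} and Lemma \ref{cons}(ii). For $q<d$, Lemma \ref{cons}(iii) and Proposition \ref{cap} give
\[
-\Delta\leq\frac Aq\cdot\frac{d-q}d,
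\]
where $A$ depends only on $\Lambda$. Recall that $D\geq\log(d/q)\geq(d-q)/d$. If $q\geq2A$, then $-\Delta\leq D/2$. If $q<2A$, then $-\Delta\leq A\leq D/2$ as soon as $d\geq2Ae^{2A}$. In both cases $D+\Delta\geq\eps_0/2$.
\end{proof}

We next identify the steps at which \eqref{main} is nearly an equality. Call a charged word {\it good} if
\[
q=d,\qquad\frac1N\leq t_i\leq\frac12\quad(i\in I),\qquad\sum_{i\in I}J_i-J<\frac1{4N^2},
\]
and {\it bad} otherwise. For a good word $w$, let $\ell(w)$ be the letter that is not in $I$.

\begin{lemma}\label{good}
In the setting of Proposition \ref{step}, the following hold.

(i). $D+\Delta\geq c$ for every bad word, where $c>0$ depends only on $d$.

(ii). If $w$ and $wi$ are good, then $\ell(wi)=\ell(w)$.
\end{lemma}

\begin{proof}
For $q=d$ we have $D\geq0$, with equality only when $t_i=1/d\in(1/N,1/2)$ for all $i\in I$. So (i) follows from \eqref{main} and the continuity of $D$.

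For (ii), let $\ell=\ell(w)$. If $k\neq\ell$, then $\sum_{m\in I}J_m\geq j_k+(1-t_k)/N$, and hence
\begin{equation}\label{gap}
J-j_k\geq\frac1{4N}\qquad(k\neq\ell).
\end{equation}
Thus $J=j_\ell=\sum_{m\in I}j_{m\ell}$. It follows that $J_i-j_{i\ell}\leq\sum_{m\in I}J_m-J<1/(4N^2)$. If $\ell(wi)\neq\ell$, then \eqref{gap} for the word $wi$ gives $J_i-j_{i\ell}\geq t_i/(4N)\geq1/(4N^2)$, a contradiction.
\end{proof}

\section{\bf Dimension of the hitting probability}\label{sec6}

Throughout this section $d\geq3$ and $\sigma\in\cS_{\Lambda_d}$, the set $\Omega\subsetneq K$ is an arbitrary open set, and $\omega$ is its harmonic measure with an arbitrary pole $x_0\in\Omega$.

\begin{lemma}\label{power}
There are $\eta\in(0,1/2)$ and $c>0$, depending only on $d$, such that $|\eta\psi|\leq1/2$ and the following holds. Put $\theta_0=1-\eta$ and $\tilde\mu(w)=\mu(w)(1-\eta\psi(w))$. Then for every charged word $w$,
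\[
\sum_{i\in I}\tilde\mu(wi)^{\theta_0}\leq
\begin{cases}
d^\eta\,\tilde\mu(w)^{\theta_0}&\text{if $w$ is good},\\
e^{-c}\,d^\eta\,\tilde\mu(w)^{\theta_0}&\text{if $w$ is bad}.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $w$ is good, then $\Delta\geq0$, so $\sum_I\tilde\mu(wi)\leq\tilde\mu(w)$. There are $d$ terms, and H\"older's inequality applies. For any charged $w$, Taylor's formula in $\eta$ gives
\[
d^{-\eta}\sum_{i\in I}\Big(t_i\,\frac{1-\eta\psi(wi)}{1-\eta\psi(w)}\Big)^{1-\eta}=1-\eta(D+\Delta)+O(\eta^2).
\]
The error constant depends only on $d$, because $\psi$ is bounded and $t^{1/2}\log^2t$ is bounded on $(0,1]$. For bad $w$ we use Lemma \ref{good}(i) and fix $\eta$ small.
\end{proof}

\begin{theorem}\label{th1}
There are $\theta_0<1$ and $C$, depending only on $d$, such that
\[
\sum_{|w|=n}\omega(K_w)^\theta\leq C\,d^{(1-\theta)n}\qquad\text{for all }n\geq0\text{ and }\theta_0\leq\theta\leq1.
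\]
\end{theorem}

\begin{proof}
At each level at most two cells contain $x_0$. So for each $m$ there are at most $2N$ charged words of length $m$ whose parent is not charged. Every charged word has such a word as a prefix. Iterating Lemma \ref{power} from these prefixes gives
\[
\sum_{|w|=n}\mu(w)^{\theta_0}\leq2+C\sum_{m=1}^nd^{\eta(n-m)}\leq Cd^{\eta n}.
\]
Now $\omega(K_w)$ is at most the sum of $\mu(w')$ over the cells $K_{w'}$ of level $n$ that meet $K_w$, and there are at most $N+1$ of these. This proves the cases $\theta=\theta_0$ and $\theta=1$. The others follow from H\"older's inequality.
\end{proof}

Let $\mathcal L=\bigcup_{w,l}F_w(L_l)$ be the union of all faces of all cells.

\begin{theorem}\label{th2}
We have
\begin{align*}
\liminf_{\rho\to0}\rho^{-\alpha}\omega(B(x,\rho))&>0&&\text{for $\omega$-a.e. }x,\\
\lim_{\rho\to0}\rho^{-\alpha}\omega(B(x,\rho))&=\infty&&\text{for $\omega$-a.e. }x\notin\mathcal L.
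\end{align*}
Consequently there is a Borel set $Z$ with $\mathcal H^\alpha(Z)=0$ and $\omega(\mathcal L\cup Z)=1$. In particular $\omega$ is carried by a set of $\sigma$-finite $\mathcal H^\alpha$-measure, and has Hausdorff dimension at most $\alpha=\log d/\log2$.
\end{theorem}

\begin{proof}
Choose $n_0$ so that the cells of level $n_0$ containing $x_0$ lie in $\Omega$. For $\mu$-a.e. $\xi\in\Sigma^\infty$, all prefixes $[\xi]_n$ of length $n\geq n_0$ are charged. Let $\beta_n(\xi)$ be the number of bad words among $[\xi]_{n_0},\ldots,[\xi]_{n-1}$. By Lemma \ref{power},
\[
Y_n(\xi)=e^{c\beta_n(\xi)}d^{-\eta n}\,\frac{\tilde\mu([\xi]_n)^{\theta_0}}{\mu([\xi]_n)},\qquad n\geq n_0,
\]
is a nonnegative supermartingale under $\mu$. It is therefore almost surely bounded. Since $\tilde\mu\geq\mu/2$, for a.e. $\xi$ there is $a(\xi)>0$ such that
\[
d^n\mu([\xi]_n)\geq a(\xi)\,e^{c\beta_n(\xi)/\eta},\qquad n\geq n_0.
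\]
The cell $K_{[\xi]_n}$ contains $\pi(\xi)$ and has diameter $2^{-n}$, and $d^n=2^{\alpha n}$. This proves the first assertion. It also shows that the density at $\pi(\xi)$ is infinite if $\beta_n(\xi)\to\infty$.

If $\beta_n(\xi)$ is bounded, then all long prefixes of $\xi$ are good. By Lemma \ref{good}(ii) they have the same missing letter $\ell$. Then $\ell$ occurs only finitely often in $\xi$, so $\pi(\xi)\in\mathcal L$. This proves the second assertion.

Finally, the set $Z$ on which the upper $\alpha$-density of a finite measure is infinite has $\mathcal H^\alpha(Z)=0$; see \cite[Theorem 6.9]{Mat}.
\end{proof}

\noindent{\bf Remark.} {\it Let $\sigma=1$, and let $A$ be any nonempty set of vertices of the level-$n$ gasket graph. The hitting distribution on $A$ of simple random walk, started at any other vertex, is the harmonic measure of $K\setminus A$. By Jensen's inequality its entropy is at most $\eta^{-1}\log\sum_x\omega(\{x\})^{\theta_0}$, and by Theorem \ref{th1} this is at most $n\log d+C$. Up to the additive constant, this is the $d$-dimensional version of the bound asked for in \cite{BS}.}

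\section{\bf Examples}\label{sec7}

Both examples have a self-similar boundary, and use the following observation. Let $\{\Phi_a\}$ be finitely many similitudes mapping $K$ onto cells $K_{w_a}$, none of which contains another or contains $p_1$. Let $A$ be their attractor, and let $Y$ be the closure of $K\setminus\bigcup_aK_{w_a}$. Suppose that
\begin{equation}\label{ex}
Y\text{ is connected},\qquad Y\cap K_{w_a}=\{\Phi_a(p_1)\},\qquad p_2,\ldots,p_N\in A,
\end{equation}
and that $\sigma\circ\Phi_a=\sigma$ outside a countable set. Take $\Omega=K\setminus A$ and $x_0=p_1$.

Then $Y\cap A=\emptyset$ and $A\cap K_{w_a}=\Phi_a(A)$. The function $g\circ\Phi_a$ vanishes on $A$ and is harmonic outside $A\cup\{p_1\}$. Since $g>0$ on $Y$, it follows that $g\circ\Phi_a=t_ar^{|w_a|}g$ for some $t_a>0$. Applying \eqref{green} to functions $\varphi$ that vanish on $Y$, we get
\[
\omega=\sum_at_a(\Phi_a)_*\omega.
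\]
The open set condition holds, so this self-similar measure is exact dimensional \cite{Fa}, with
\begin{equation}\label{dim}
\dim\omega=\frac{\sum_at_a\log(1/t_a)}{\sum_at_a|w_a|\log2}.
\end{equation}

\subsection{Example: a face}
Take $\sigma=1$ and the maps $F_2,\ldots,F_N$, so that $A=L_1$ and $Y=K_1$. By symmetry all weights equal $1/d$, as in the planar computation of \cite{OS}. Thus $\omega$ is the normalized $\mathcal H^\alpha$-measure on $L_1$, and Theorems \ref{th1} and \ref{th2} are sharp.

\subsection{Example: large contrast}
We now hide additional boundary in $K_1$ behind cells of low conductivity. It receives a small mass $t$, and the gain $t\log(1/t)$ in entropy outweighs a loss of order $t$.

\begin{theorem}\label{th3}
For every $d\geq3$ and all sufficiently large $\Lambda$, there are $\sigma\in\cS_\Lambda$ and a domain $\Omega\subset K$ whose harmonic measure is exact dimensional with dimension greater than $\alpha$.
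\end{theorem}

\begin{proof}
For $2\leq i\leq N$ let $v_i$ be the word $1i1i$. Let $Y_1$ be the union of the cells of level $4$ in $K_1$ other than the $K_{v_i}$. It is connected, and it contains the corners of $K_1$ and of each $K_{v_i}$. Let $Y_0=\bigcup_{i,k}K_{v_ikk}$. Choose symmetries $R_k$ of $K$ with $R_k(p_1)=p_k$, and take the maps
\[
F_i\quad(i\geq2),\qquad F_{v_ikl}\circ R_k\quad(i\geq2,\ k\neq l).
\]
Then \eqref{ex} holds with $Y=Y_0\cup Y_1$. Let $\sigma=1$ on $Y_0$ and on its images under all compositions of these maps, and let $\sigma=\Lambda$ elsewhere. Both $A$ and $\sigma$ are invariant under the symmetries fixing $p_1$. So if $t>0$ is the total weight of the second family of maps, then each $F_i$ has weight $(1-t)/d$.

In what follows $C$ depends only on $d$. Since $Y_1$ is a connected finite union of cells, $|f(p_1)-f(F_2p_1)|^2\leq C\,\Gamma(f)(Y_1)$ for $f\in\F$. On each $F_2^n(Y_1)$ we have $\sigma=\Lambda$ outside a countable set. Scaling and summing over $n$ gives
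\[
|f(p_1)-f(p_2)|^2\leq C\Lambda^{-1}\E_\sigma[f].
\]
As $p_2\in A$, it follows that $0\leq g\leq g(p_1)\leq C/\Lambda$.

Let $\varphi$ be $1$ on the cells $K_{v_ikl}$ with $k\neq l$, be $0$ outside $\bigcup_iK_{v_i}$, and be harmonic in each cell of $Y_0$. Since $\sigma=1$ on $Y_0$, \eqref{green} gives
\[
t=\int\varphi\,d\omega=-\E_\sigma(g,\varphi)\leq C\max g\leq C/\Lambda.
\]
For large $\Lambda$ we thus have $0<t<d^{-6}$. By \eqref{dim},
\[
\dim\omega\geq\frac{(1-t)\log d+t\log(1/t)}{(1+5t)\log2}>\frac{\log d}{\log2}.\qedhere
\]
\end{proof}

\end{document}
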